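# Log canonical Calabi–Yau orders on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible sets of ramification indices of a ramified log canonical numerically Calabi–Yau maximal order on a projective surface. There are exactly fifteen. The underlying division algebra has degree at most 11, and every degree from 2 to 11 occurs. In degrees at least 7 we classify the division algebras. For terminal orders we give a necessary and sufficient classification of the centres and ramification divisors, including all non-minimal centres.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic 0. Surfaces are normal and projective.

Consider a maximal order on a surface $Z$, with class $\alpha\in\operatorname{Br}k(Z)$. Its ramification index $e_B$ along a prime divisor $B$ is the order of the residue $\partial_B\alpha\in H^1(k(B),\mathbb Q/\mathbb Z)$. Put
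$$\Delta=\sum_B\Bigl(1-\frac1{e_B}\Bigr)B,\qquad D=\operatorname{Supp}\Delta,\qquad I=\{e_B:e_B>1\}.$$
The order is *numerically Calabi–Yau* (nCY) if $K_Z+\Delta\equiv0$, and *ramified* if $\Delta\ne0$. It is *log canonical* (lc), or *klt*, if the pair $(Z,\Delta)$ is. Terminal and canonical orders [CI, CHI] are klt. Maximal orders exist in every class, so we work with the pair $(Z,\alpha)$.

### Previous results

The best previous classification we know of is that of Chan and Kulkarni [CK]. They show that the centre of a ramified terminal nCY order is rational with $-K_Z$ nef, or geometrically ruled over an elliptic curve. They list possible ramification indices for terminal orders on minimal centres, and for canonical orders on $\mathbb P^2$. The indices in their lists are $2,3,4,6$. Bowne-Anderson [BA] constructs many of these orders explicitly.

For more singular orders one can forget $\alpha$ and use the theory of pairs. In the klt case, the index-one cover and Nikulin's results [Ni] give $e_B\le66$. Pairs with a coefficient at least $6/7$ are studied in [Sh, Ab, Ku]. Such pairs can have large indices: four general lines in $\mathbb P^2$ with indices $2,3,7,42$ form a klt Calabi–Yau pair.

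### New results

**Theorem A.** *The sets $I$ of ramification indices of ramified lc nCY maximal orders on surfaces are exactly*
$$\{n\}\ \ (2\le n\le11),\qquad\{2,4\},\quad\{2,6\},\quad\{3,6\},\quad\{2,3,6\},\quad\{2,8\}.$$
*Each occurs for a klt order on a rational surface. In every case the division algebra of class $\alpha$ has degree $\max I$.*

Without log canonicity there is no bound (Remark 7).

**Theorem B.** *Let $n\ge7$.*

1. *An lc nCY order with $n\in I$ is klt, its centre is rational, and $n\le 11$. The least $m>0$ with $m(K_Z+\Delta)\sim0$ is $n$. The index-one cover is birational to a K3 surface*
$$y^2=x^3+(a_0+a_1t^n)x+b_0+b_1t^n,$$
*with covering group $\mu_n$ acting on $t$.*
2. *A Brauer class comes from an lc nCY order with $I=\{n\}$ if and only if $n\le11$ and it is birationally equivalent to a class of order $n$ on $\mathbb P^2$ ramified exactly along an irreducible cubic.*
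3. *A Brauer class comes from an lc nCY order with $I=\{2,8\}$ if and only if it is birationally equivalent to the class of a klt order on $\mathbb P(1,1,2)$ with $\Delta=\frac78Q+\frac12L$, where $Q\in|\mathcal O(4)|$ and $L\in|\mathcal O(1)|$.*

For the terminal case, let $D_e$ be the union of the components of index exactly $e$. Call a nodal curve *even* if each component meets the union of the others in an even number of points, and no connected component is isomorphic to $\mathbb P^1$. The parity condition is the one for Beauville's admissible double covers [Be]. On $\mathbb F_0$ and $\mathbb F_2$ write $-K=2h$.

**Theorem C.** *Let $Z$ be smooth and let $D\ne0$ be a nodal curve whose components are assigned indices $e_B\ge2$. Then $(Z,\Delta)$ comes from a terminal nCY order if and only if one of the following holds.*

1. *$Z$ is rational and $D=D_2\in|-2K_Z|$ is even.*
2. *$Z=\mathbb F_0$ or $\mathbb F_2$, and $D=D_3\in|3h|$.*
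3. *$Z=\mathbb F_0$ or $\mathbb F_2$, and $D=D_2+D_4$, with $D_2\in|h|$ irreducible and $D_4\in|2h|$.*
4. *$Z$ is the blow-up of $\mathbb P^2$ in zero, one or two nodes of a nodal quartic, and $D=D_2+D_4$. Here $D_2$ is the exceptional divisor, and $D_4$ is the strict transform of the quartic and is even.*
5. *$(Z,\Delta)=\bigl(E\times(\mathbb P^1,\Xi)\bigr)/G$. Here $E$ is an elliptic curve, $\Xi$ has indices $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and $G$ is a finite group of translations of $E$ that also acts faithfully on $(\mathbb P^1,\Xi)$.*

Case 5 is essentially in [CK]. The rational cases complete the lists of [CK] and remove two entries from them (we use the numbering of the arXiv version).

- The vector $(2,6,6,6)$ of Proposition 3.1 occurs for no canonical order, since a canonical nCY order has a terminal nCY resolution [CK, Proposition 2.2].
- The combination in Proposition 3.2 of $(2,4,4)$ on one ruling of $\mathbb F_0$ with $(2,2,2,2)$ on the other does not occur.

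We do not enumerate the singular centres of the non-terminal orders.

The main step is Proposition 4. Reciprocity for residues forces every rational ramification curve to lie on circuits, one for each prime dividing its index. For a large index, we show that these circuits have only a few possible shapes, by mapping the pair onto a surface of minimal degree. This produces a genus one fibration on the index-one cover, and its Weierstrass equation gives the bound.

We use the minimal model program and abundance for log surfaces freely; see [KM, Pr].

## 2. Preliminaries

A *branch* of a curve is a point of its normalisation. Fix an identification of the roots of unity with $\mathbb Q/\mathbb Z$. A character in $H^1(k(B),\mathbb Q/\mathbb Z)$ then has an *invariant* in $\mathbb Q/\mathbb Z$ at each branch of $B$. The order of the invariant is the ramification index there of the associated cyclic cover. We use two standard facts [AM, §3].

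**(R1)** The invariants of a character sum to zero. Every finite family of $n$-torsion invariants with sum zero comes from an $n$-torsion character. The characters with all invariants zero form $(\mathbb Q/\mathbb Z)^{2g}$, where $g$ is the geometric genus.

**(R2)** For $\alpha\in\operatorname{Br}k(Z)$, the invariants of the residues at all branches through a given point sum to zero. On a smooth rational surface, every finite family of characters with this property comes from a unique Brauer class.

The first assertion of (R2) also holds at a singular point. To see this, sum it over the points of the exceptional fibre of a resolution, and subtract (R1) for the exceptional curves.

An order is *terminal* if $Z$ is smooth, $D$ is nodal, and at each node the invariants have order equal to the smaller of the two indices. In particular the smaller index divides the larger.

The *incidence graph* of a reduced curve is the bipartite graph whose vertices are its components and its singular points, with an edge for each branch at such a point. A *circuit* is a simple cycle in this graph, possibly of length two. Adding finitely many smooth points as vertices does not change the circuits.

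A curve is *essential* if it is irreducible of positive geometric genus, or is the union of the components on a circuit. The exceptional curve of a resolution of a rational singularity contains no essential curve.

For a prime power $q>1$, let $D^{(q)}$ be the union of the components of $D$ whose index is divisible by $q$. The next lemma refines an observation of Artin [CK03, Lemma 23].

**Lemma 1.** *Let $\alpha\in\operatorname{Br}k(Z)$. Every branch with nonzero invariant lies on a circuit of such branches. Moreover:*

**(P)** *For every prime power $q$, each component of $D^{(q)}$ has positive geometric genus or lies on a circuit of $D^{(q)}$.*

*Proof.* Consider the subgraph formed by the edges with nonzero invariant, and suppose it has a bridge. On one side of the bridge, add the relations (R1) and subtract the relations (R2). Everything cancels except the invariant of the bridge, which is therefore zero. This contradiction proves the first statement.

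Write $q=p^a$, and let $\alpha_p$ be the $p$-primary part of $\alpha$. Then $p^{a-1}\alpha_p$ is ramified exactly along $D^{(q)}$. A nonzero character on a rational curve has a nonzero invariant, so the first statement applied to this class gives (P). ∎

A *CY pair* will mean an lc pair $(Z,\Delta)$ with $K_Z+\Delta\equiv0$ and $0\ne\Delta=\sum(1-1/e_B)B$, for integers $e_B\ge2$. We use the notation $D$, $D^{(q)}$, $I$ for such pairs, whether or not they come from a Brauer class.

**Lemma 2.** *Let $Z$ be rational. If $\Gamma\subset Z$ is essential, then $|K_Z+\Gamma|\neq\emptyset$. If $(Z,\Delta)$ is a CY pair with some index at least 3, then any two essential subcurves of $D$ have a common component.*

*Proof.* Let $\Gamma_V$ be the reduced total transform of $\Gamma$ on a log resolution $V$. The fibres of $V\to Z$ are connected, so $\Gamma_V$ contains a curve of positive genus or a cycle. As $V$ is rational,
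$$h^0(K_V+\Gamma_V)=h^1(\mathcal O_{\Gamma_V})>0.$$
Pushing forward gives the first claim.

Suppose essential curves $\Gamma,\Gamma'\subset D$ have no common component. Then $2\Delta-\Gamma-\Gamma'$ is effective and nonzero. Adding $K_Z+\Gamma$ and $K_Z+\Gamma'$ shows that $2(K_Z+\Delta)$ has positive degree on an ample curve, a contradiction. ∎

The solutions of $\sum(1-1/b_i)=2$ with $b_i\in\{2,3,\dots,\infty\}$ are
$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(2,2,\infty),\quad(\infty,\infty).\tag{1}$$

**Lemma 3.** *Let $(Z,\Delta)$ be a CY pair.*

*(a) If $Z$ is not rational, then $I$ is $\{2\}$, $\{3\}$, $\{2,4\}$ or $\{2,3,6\}$.*

*(b) If the pair is not klt, then $I\subset\{2,3,4,6\}$.*

*Proof.* Take a $\mathbb Q$-factorial dlt modification $(Z',\Delta')$. Then $\Delta'$ is the strict transform of $\Delta$ plus the reduced exceptional divisor $T$.

Fix a component $A$ of $\Delta$, of index $e$, and run the MMP for $K_{Z'}+\Delta'-\epsilon A\equiv-\epsilon A$. Each contracted curve meets $A$ positively, so $A$ is never contracted. The MMP ends with a log del Pezzo surface of Picard number one, or with a $\mathbb P^1$-fibration for which $A$ is horizontal. The images of $(Z',\Delta')$ remain lc and numerically trivial.

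(a) Log del Pezzo surfaces are rational. So $A$ is horizontal for the unique ruling of $Z'$, and this holds for every $A$. The restriction of $\Delta'$ to a general fibre is in the list (1).

(b) Here $T\ne0$. If $A$ never meets $T$ during the MMP, then no component of $T$ is contracted, and the last surface cannot have Picard number one. Now apply (1) to a general fibre.

Otherwise, at some stage $A$ meets a component $T_1$ of $T$ at a point $P$. We may assume $e\ge3$. By adjunction [Pr, Chapter 2], the different on the normalisation of $T_1$ is nonzero with standard coefficients, so it is in the list (1).

Since $A$ passes through $P$, the pair with boundary $T_1$ alone is plt at $P$. The coefficient of the different at $P$ is then
$$1-\frac1s+\frac1s\sum_j l_jd_j\le1.$$
Here $s$ and the $l_j$ are positive integers, and the $d_j\ge\frac12$ are the coefficients of the other boundary components through $P$. As $A$ has coefficient at least $\frac23$, the sum consists of the single term $1-1/e$. So the coefficient is $1-1/(se)$, and (1) gives $e\in\{3,4,6\}$. ∎

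## 3. Curves of large index

**Proposition 4.** *Let $(W,\Delta)$ be a CY pair satisfying (P). Suppose that $e\ge7$ is one of its indices and that $e(K_W+\Delta)\sim0$. Then the union $\Gamma$ of the components of index $e$ is a smooth genus one curve or a cycle of rational curves, possibly of length one. If $D\ne\Gamma$, then $e=8$ and all other components have index 2.*

*Proof.* By Lemma 3, $W$ is rational and the pair is klt. All indices divide $e$. Let $(V,\Delta_V)$ be the crepant pull-back to the minimal resolution. Its boundary is effective, with coefficients in $\frac1e\mathbb Z$.

Fix a component $A$ of $\Gamma$, with strict transform $H$, and write
$$\Delta_V=(1-1/e)H+\Theta.$$

**Step 1: local structure.** At a point of $A$, the pair is formally the quotient of $\mathbb A^2$ by a finite group $\hat G\subset GL_2$, with $\Delta$ the branch divisor. This is the usual description of klt surface pairs with standard coefficients.

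We have $\det\hat G\subset\mu_e$, because $e(K_W+\Delta)\sim0$. Also $\hat G$ contains a reflection $\operatorname{diag}(\zeta_e,1)$ whose mirror maps to $A$. A finite subgroup of $PGL_2$ with an element of order at least 7 is cyclic or dihedral. So there are two cases.

*(i) $\hat G$ is diagonal.* The pair is locally toric, and there is at most one other branch of $D$.

Suppose there is one, of index $b$. On $V$ the two branches are joined by a chain $E_0=H,E_1,\dots,E_{l+1}$, with $E_1,\dots,E_l$ exceptional. The log discrepancies satisfy
$$a_0=1/e,\qquad a_{l+1}=1/b,\qquad a_{i-1}+a_{i+1}=-E_i^2\,a_i\ge2a_i.$$
By convexity, $a_i\le1/b$ for all $i$. So $E_1$ is transverse to $H$ and has coefficient at least $1-1/b$. If $b=e$, every curve in the chain has coefficient exactly $1-1/e$.

*(ii) $\hat G$ is monomial and contains antidiagonal elements.* The two coordinate axes map to a single smooth branch of $A$. Any other branch of $D$ comes from an antidiagonal reflection, and so has index 2.

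Suppose there is such a reflection, and rescale so that it is $(x,y)\mapsto(y,x)$. Let $r$ be the order of the group of diagonal elements of determinant 1. This group contains $\operatorname{diag}(\zeta_e,\zeta_e^{-1})$, so $e\mid r$. Together with $\operatorname{diag}(\zeta_e,1)$ it generates all the diagonal elements. Hence the ring of invariants is $k[[v,w]]$, where $v=(xy)^e$ and $w=x^r+y^r$. Locally,
$$H=\{v=0\},\qquad\Theta=\tfrac12\{w^2=4v^{r/e}\}.$$
Blow up twice at the point of $H$. Then $H$ meets only the second exceptional curve. The intersection is transverse, and that curve has coefficient $1-2/e\ge\frac12$.

It follows that $H$ has at worst nodes, and that $\Theta$ misses them. Call a smooth point of $H$ *marked* if another branch of $D$ passes through its image in $W$. Its *weight* is the index of that branch. Let $b_1,\dots,b_N$ be the weights, and put $k_i=e/b_i$.

**Step 2: adjusting the boundary.** Blow up a point of $H\cap\Theta$, where $\Theta$ has multiplicity $\mu\ge1/e$. The exceptional curve has coefficient $\mu-1/e\ge0$, and the local intersection number $\Theta\cdot H$ drops by exactly $1/e$.

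By Step 1, repeating this operation gives a crepant model $V'$ with effective boundary on which:

- $\Theta$ meets $H$ only at the marked points;
- near the $i$-th marked point, $\Theta$ is a single transverse curve with coefficient $1-1/b_i$.

No blow-up is needed at a point of weight $e$. With $g=p_a(H)$, adjunction on $V'$ gives
$$d:=H^2=e(2g-2)+\sum_{i=1}^N(e-k_i).\tag{2}$$

**Step 3: the case $g\ge1$.** We first recall the classical bound $d\le4g+5$ (compare [Ha]). The class $K+H$ is effective, and $(K+H)\cdot H\ge0$. So any curve on which it is negative is a $(-1)$-curve disjoint from $H$. After successively contracting such curves, $K+H$ is nef, and
$$0\le(K+H)^2=K^2+4g-4-d\le4g+5-d.$$
Since $e\ge7$, (2) forces $g=1$ and $\sum(e-k_i)\le9$.

We claim that $N\ne1$. If the other branch at a marked point belongs to $A$, that branch gives a second marked point. If it belongs to another component $B$, then by (P) the curve $B$ lies in an essential subcurve of $D$. The curve $A$ is itself essential, so by Lemma 2 this subcurve contains $A$. It therefore comes from a circuit through $A$ and $B$, and the circuit gives two marked points.

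Each $e-k_i$ is at least $e/2$, and is at least 6 if $e=7$ or $9$. Hence either $N=0$, or $e=8$ and the weights are $(2,2)$.

**Step 4: the case $g=0$.** We first prove:

$(*)$ *If $d\ge2$, then some weight occurs at least $d$ times, or else $d=4$ and $N$ is even.*

Since $V'$ is rational and $H\cong\mathbb P^1$, the system $|H|$ is free of dimension $d+1$. It maps $V'$ birationally onto a surface $X$ of minimal degree $d$ in $\mathbb P^{d+1}$. By del Pezzo's theorem [EH], $X$ is the Veronese surface, a smooth rational normal scroll, or the cone over a rational normal curve.

The image pair $(X,\Delta_X)$ is klt and numerically trivial. The degree of a component of $\Delta_X$ other than $H$ is the number of marked points on it. These points have a common weight $b$, and the component has coefficient $1-1/b$.

- On the Veronese surface, $d=4$ and every curve has even degree. So $N$ is even.
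- On a smooth scroll, restricting $\Delta_X$ to a general ruling gives a solution in (1) containing $e$. This is impossible.
- On a cone, some component other than $H$ is not a ruling. Otherwise the exceptional curve over the vertex would have coefficient $2-(1-1/e)>1$. An irreducible curve on the cone that is not a ruling has degree at least $d$.

This proves $(*)$.

By (P), every prime power dividing $e$ divides at least two of the weights. So $N\ge2$, and if $N=2$ the weights are $(e,e)$.

Suppose $N\ge4$. The largest prime power $q$ dividing $e$ is at least 4. By (2),
$$d\ge e(1-2/q)+(N-4)e/2.$$
The first term is at least 5: it equals $e-2$ for $e=7,8,9$, and it is always at least $e/2$. Thus $d>N\ge4$, contradicting $(*)$.

Suppose $N=3$. Order the $k_i$ so that $k_1\ge k_2\ge k_3$. They are pairwise coprime proper divisors of $e$, and $d=e-k_1-k_2-k_3$.

- If $k_1=1$, then $d\ge4$, contradicting $(*)$.
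- If $k_1>k_2=1$, then $(*)$ gives $d\le2$. But $e\ge8$ and $d\ge e/2-2$. So $e=8$ and $k_1=4$.
- If $k_2>1$, the weights are distinct, so $(*)$ gives $d\le1$. But if $(k_1,k_2)=(3,2)$, then $k_3=1$, $e\ge12$ and $d\ge6$. In all other cases
$$d\ge k_1k_2k_3-k_1-k_2-k_3\ge(k_1-1)(k_2-1)-2\ge2.$$

Hence the weights are $(e,e)$, or else $e=8$ and they are $(8,8,2)$.

**Step 5: conclusion.** Let $q$ be a prime power dividing $e$. By (P) and Lemma 2, $D^{(q)}$ is connected, and it contains $\Gamma$. By Steps 3 and 4, no other component of $D^{(q)}$ meets $\Gamma$ unless $(e,q)=(8,2)$. Outside that case, therefore, $D^{(q)}=\Gamma$. This proves the last assertion and shows that $\Gamma$ is connected.

A component with $g=1$ has no marked point of weight $e$. So it is all of $\Gamma$, and it is smooth or has one node. Otherwise every component is rational, with exactly two marked points of weight $e$, and $\Gamma$ is a cycle. ∎

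Let $\tilde\Gamma\subset V$ be the strict transform of $\Gamma$ together with the chains over its nodes. It is a smooth genus one curve or a nodal cycle of rational curves. By Step 1, all its components have coefficient $1-1/e$, and the rest of the boundary misses its nodes.

## 4. The index-one cover

**Proposition 5.** *Suppose an lc nCY order on $Z$ has a ramification index $e\ge7$. Then $e\le11$, and $e$ is the least $m>0$ with $m(K_Z+\Delta)\sim0$. In particular Proposition 4 applies to $(Z,\Delta)$.*

*Proof.* By Lemma 3, the pair is klt and $Z$ is rational. By abundance there is a least $m$ as in the statement, and $e\mid m$.

Let $Y\to Z$ be the index-one cover, with group $G=\mu_m$. It has ramification index $e_B$ over each $B$. The surface $Y$ has Du Val singularities, and $K_Y$ is trivialised by a 2-form $\Omega$. The group $G$ acts on $\Omega$ by a faithful character $\chi$. Let $S$ be the minimal resolution of $Y$.

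**An intermediate quotient.** Put $W=Y/\mu_e$, with its branch divisor $\Delta_W$. The form $\Omega^e$ trivialises $e(K_W+\Delta_W)$. A curve of $W$ over $B$ has index $\gcd(e,e_B)$. So for $q\mid e$, the curve $D_W^{(q)}$ is the full preimage of $D^{(q)}$.

We check that $(W,\Delta_W)$ satisfies (P). A curve over a curve of positive genus has positive genus. After adding smooth points as vertices, the incidence graph of $D^{(q)}$ is the quotient by $G$ of that of $D_W^{(q)}$. A rational 1-cycle on the quotient graph lifts to an invariant 1-cycle: divide the coefficient of each edge equally among the edges above it. So every edge above an edge of a circuit lies on a circuit.

Proposition 4 now gives $\Gamma\subset W$ and $\tilde\Gamma\subset V$.

**An invariant form.** Since $V$ is rational, the residue gives an equivariant isomorphism
$$H^0(V,K_V+\tilde\Gamma)\cong H^0(\tilde\Gamma,\omega_{\tilde\Gamma})\cong k.$$
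Let $\omega$ be a generator. We claim that it is $G$-invariant. Choose $q$ with $\Gamma=D_W^{(q)}$.

If $\Gamma$ is smooth, then $D^{(q)}=\Gamma/G$ has no circuit, so by (P) it has genus one. Thus $G$ acts on $\Gamma$ by translations, and fixes $\omega$.

If $\Gamma$ is a cycle, then by (P) the curve $D^{(q)}$ has a circuit. Lifting it shows that $G$ acts trivially on the first homology of the graph of $\tilde\Gamma$. Residues at the nodes identify this homology with $H^0(\omega_{\tilde\Gamma})$, so again $G$ fixes $\omega$.

**A genus one fibration.** Blow up smooth points of $\tilde\Gamma$, as in Step 2, until the boundary is $(1-1/e)\tilde\Gamma+\Theta''$ with $\Theta''\ge0$ disjoint from $\tilde\Gamma$. Call this surface $V''$. On it, $\operatorname{div}\omega=M-\tilde\Gamma$, where $M\ge0$ is disjoint from $\tilde\Gamma$.

Put $t=\Omega/\omega\in k(Y)$ and $u=t^e\in k(W)$. On $V''$,
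$$\operatorname{div}u=\tilde\Gamma-e(\Theta''+M).$$
So $u:V''\to\mathbb P^1$ is a morphism whose fibre over 0 is $\tilde\Gamma$. This fibre is reduced and connected of arithmetic genus one, so $u$ is a genus one fibration.

The group $G$ acts on $t$ by $\chi$, and $k(Y)=k(W)(t)$. Hence $t$ defines a pencil of genus one curves on $S$. The pencil has no base points. Indeed, on a blow-up of $S$ resolving it, the canonical divisor is effective, contains every exceptional curve, and has degree zero on a general fibre.

An abelian surface has no genus one fibration over $\mathbb P^1$, so $S$ is a K3 surface.

**The Weierstrass equation.** A genus one fibration on a K3 surface has no multiple fibres. Its Jacobian is an elliptic K3 surface, isomorphic to it étale locally over the base [Hu, Chapter 11].

The form $\eta=\Omega/dt$ generates the relative dualising sheaf over $\mathbb A^1$. The Jacobian has a unique equation
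$$y^2=x^3+a(t)x+b(t)\qquad\text{with }\eta=dx/y,$$
and this equation is minimal over $\mathbb A^1$. Since it defines a K3 surface, $a$ and $b$ are polynomials of degrees at most 8 and 12, not both constant.

The form $\eta$ is $G$-invariant, so uniqueness gives $a,b\in k[t^m]$. Therefore $m\le12$. Since $e\ge7$ divides $m$, we get $m=e$ and $W=Z$.

**Exclusion of 12.** Suppose $e=12$. Then $a$ is constant and $b=b_0+b_1t^{12}$ with $b_1\ne0$. So the fibre $F_\infty\subset S$ is smooth.

Put $s=1/t$. The group $G$ acts on the nonzero 1-form $(\Omega/ds)|_{F_\infty}$ by $\chi^2$, which has order 6. A generator of $G$ therefore acts on $F_\infty$ with a fixed point, and with order 6. So the pointwise stabiliser of $F_\infty$ has order 2.

The curve $F_\infty$ has genus one, so it is not contracted in $Y$. Its image is a component of $D$ of index 2. This contradicts Proposition 4. ∎

## 5. Proof of Theorem A

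**Necessity.** If $Z$ is irrational, use Lemma 3(a). If some index is at least 7, use Propositions 4 and 5.

Otherwise $Z$ is rational and $I\subset\{2,\dots,6\}$. Suppose coprime prime powers $q,q'$ each divide some index. By (P) and Lemma 2, $D^{(q)}$ and $D^{(q')}$ have a common component, so $qq'$ divides an index. It follows that $I=\{5\}$, or $I\subset\{2,4\}$, or $I\subset\{2,3,6\}$ with $I\ne\{2,3\}$. All these sets are in the list.

**The degree.** For every listed set, $n=\max I$ is the least common multiple of the indices. So $n\alpha$ is unramified along every curve of $Z$. We show that $n\alpha=0$.

Suppose $Z$ is rational. Since $h^2(\mathcal O_Z)=h^0(K_Z)=0$, the Leray spectral sequence shows that $Z$ has rational singularities. By Lemma 1, $n\alpha$ is unramified on a resolution. Hence it is zero.

Suppose $Z$ is irrational, and consider the ruling $Z'\to C$ from the proof of Lemma 3(a). By (1), the horizontal part of $T$ is empty or a section. So $n\alpha$ is ramified at most at one rational point of the generic fibre $\mathbb P^1_{k(C)}$. Faddeev's exact sequence [GS, §6.4] and Tsen's theorem give $n\alpha=0$.

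Thus $\alpha$ has order $n$. Period equals index over $k(Z)$ [dJ], so the division algebra has degree $n$.

**Existence.** The sets $\{2\}$, $\{3\}$, $\{4\}$, $\{2,4\}$ occur for terminal orders on rational surfaces, by the constructions in §7.

For the next examples we apply (R1) and (R2) on a resolution. We can put an unramified character of any order on a curve of positive genus. Given two curves meeting in two points, we can also put characters of order $p$ on both, with invariants alternately $\pm1/p$ around the circuit. Call the latter a *$p$-circuit*. In each row below, the curves are general and $\alpha$ is the sum of the listed classes.

| $I$ | $Z$ | $\Delta$ | $\alpha$ |
|---|---|---|---|
| $\{5\}$ | $\mathbb P(1,2,5)$ | $\frac45C$, with $C$ of degree 10 and genus 2 | order 5 on $C$ |
| $\{6\}$ | $\mathbb P(1,1,3)$ | $\frac56C$, with $C$ of degree 6 and genus 2 | order 6 on $C$ |
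| $\{2,6\}$ | $\mathbb P^2$ | $\frac56C+\frac12L$, a cubic and a line | order 3 on $C$; 2-circuit on $C\cup L$ |
| $\{3,6\}$ | blow-up of $\mathbb P(1,1,3)$ at the node of a one-nodal curve of degree 6 | $\frac56C+\frac23E$, the strict transform and the exceptional curve | order 2 on $C$; 3-circuit on $C\cup E$ |
| $\{2,3,6\}$ | $\mathbb F_0$ | $\frac12B_2+\frac23B_3+\frac56B_6$, with $B_i\sim h$ | 2-circuit on $B_2\cup B_6$; 3-circuit on $B_3\cup B_6$ |
| $\{2,8\}$ | $\mathbb P(1,1,2)$ | $\frac78Q+\frac12L$, of degrees 4 and 1 | order 8 on $Q$; 2-circuit on $Q\cup L$ |

In each row $K_Z+\Delta\equiv0$, and $D$ has normal crossings on the smooth locus. The curve $D$ misses the quotient singularities of $Z$, except that in the last row $L$ passes through the vertex. There the exceptional curve has coefficient $\frac14$. So all these pairs are klt.

The sets $\{7\},\dots,\{11\}$ are supplied by the next lemma, applied to an unramified character on a smooth cubic.

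**Lemma 6.** *Let $7\le n\le11$, and let $\alpha$ be a class of order $n$ on $\mathbb P^2$ ramified exactly along an irreducible cubic. Then $\alpha$ comes from a klt nCY order with $I=\{n\}$.*

*Proof.* By Lemma 1 the cubic is smooth or nodal, and by (R2) its index is $n$. Write it as $y^2=x^3+a_0x+b_0$. Let $S$ be the elliptic K3 surface
$$y^2=x^3+a_0x+b_0+t^n,$$
with $G=\mu_n$ acting on $t$. For $n=7,11$ such surfaces appear in [AST]. Every curve with nontrivial pointwise stabiliser lies over $t=0$ or $t=\infty$.

For $n=7,8,9,10,11$, the fibre at infinity has type $\mathrm{II}^*,\mathrm{IV}^*,\mathrm I_0^*,\mathrm{IV},\mathrm{II}$ respectively. We claim that some component has trivial pointwise stabiliser. Recall that the fixed locus of a finite group on $S$ is smooth.

If $n$ is a prime power and the claim failed, the subgroup of prime order would fix the whole reduced fibre, which is singular. If $n=10$ and the claim failed, two of the three concurrent components would be fixed by the same subgroup of prime order. Both are impossible.

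So the components at infinity with nontrivial pointwise stabiliser form a negative definite configuration of $(-2)$-curves. Contract them, together with the components over $t=0$ that miss the zero section. We obtain a $G$-surface $Y$ with Du Val singularities.

The only branch curve of $Y\to Z=Y/G$ is the transform $A$ of the cubic. Hence $(Z,(1-1/n)A)$ is a klt CY pair.

The surface $Z$ contains the affine $(x,y)$-plane. Its remaining prime divisors have centres on the line at infinity of $\mathbb P^2$, near which the cubic is smooth. By Lemma 1, applied on a blow-up of $\mathbb P^2$, the class $\alpha$ is unramified along these divisors. So its ramification divisor on $Z$ is $(1-1/n)A$. ∎

This completes the proof of Theorem A.

**Remark 7.** Log canonicity cannot be dropped. Let $C$ have genus 2, and let $Z$ be the projective cone over $(C,eK_C)$, with section at infinity $A$. Then $eK_Z+(e-1)A\sim0$. Take an unramified character $\psi$ of order $e$ on $C$, and a fibre coordinate $f$ vanishing on $A$. On $Z$, the cyclic class $(\psi,f)$ is ramified only along $A$, with index $e$. So every $e\ge2$ occurs.

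## 6. Proof of Theorem B

We keep the notation of §§3–4, with $e=n$ and $W=Z$.

**Part 1.** Only the equation remains to be proved. The form $\eta$ descends to the generic fibre of $u:V''\to\mathbb P^1$. The Jacobian of that fibre is therefore
$$y^2=x^3+(a_0+a_1u)x+b_0+b_1u,\qquad(a_1,b_1)\ne(0,0).\tag{3}$$

The relatively minimal model of $u$ has no multiple fibre:

- Over 0, the fibre is reduced.
- Over $k^\times$, the base change $u=t^n$ is étale, and $S$ has no multiple fibres.
- At infinity, (3) has type $\mathrm{III}^*$ or $\mathrm{II}^*$, whereas the Jacobian of a multiple fibre is semistable.

On a relatively minimal rational genus one surface without multiple fibres, $-K$ is the fibre class. So any $(-1)$-curve is a section. The generic fibre of $u$ is thus (3) itself, which proves part 1.

**An observation.** On each of $V$, $V'$, $V''$, consider the preimage of $\Gamma$ together with all exceptional curves. This consists of $\tilde\Gamma$ and trees of rational curves, each meeting $\tilde\Gamma$ in at most one point. Its only essential subcurve is $\tilde\Gamma$. Lemma 1 gives:

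$(**)$ *A class ramified on $Z$ exactly along $\Gamma$ is ramified on these models exactly along $\tilde\Gamma$.*

**Part 2.** Sufficiency is Lemma 6. Conversely, suppose $I=\{n\}$. By $(**)$ and purity, every divisorial valuation at which $\alpha$ ramifies has its centre on $V''$ inside $\tilde\Gamma$. So $u$ vanishes at that valuation.

By (3), $k(Z)=k(x,y)$ and
$$u=\frac{y^2-x^3-a_0x-b_0}{a_1x+b_1}.$$
On $\mathbb P^2$ this function vanishes along just one curve, an irreducible cubic. Since $\alpha\ne0$, it is ramified exactly along that cubic.

**Part 3.** Sufficiency holds because $\frac78\cdot4+\frac12=4$. Conversely, suppose $I=\{2,8\}$.

A component of index 2 is rational by Lemma 2. So it lies on a circuit of branches with nonzero invariants. By Lemma 2 again, this circuit passes through a component of $\Gamma$. We can therefore choose $A\subset\Gamma$ with a marked point of weight 2 at which $\partial_A\alpha$ has nonzero invariant. Form $V'$ and $H$ for this $A$.

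If $g=0$, the weights are $(8,8,2)$ and $d=2$. Step 4 maps $V'$ onto a quadric cone $X$, with
$$\Delta_X=\tfrac78(H+B)+\tfrac12L,$$
where $B$ is a conic and $L$ is a line. Put $Q=H+B$.

If $g=1$, the weights are $(2,2)$ and $d=8$. After the contractions of Step 3, $K+H$ is nef and orthogonal to $H$. So $K+H\equiv0$ by the Hodge index theorem. The anticanonical model $X$ is a Gorenstein del Pezzo surface of degree 8, with $\Delta_X=\frac78H+\frac12L$ for a reduced curve $L$. Then $H\equiv4L$, so $L^2=\frac12$. Hence $X$ is singular, so it is the quadric cone, and $L$ is a ruling. Put $Q=H$.

It remains to show that $\Delta_X$ is the ramification divisor of $\alpha$ on $X$. Only $H$ and the curves meeting it survive on $X$. The exceptional curves at unmarked points lie on no circuit, so they are unramified. At each marked point, just one curve of the preimage of $D$ other than $H$ passes through. Thus $\alpha$ is unramified on $X$ outside $Q\cup L$.

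By $(**)$ for $4\alpha$, the components of $Q$ have index 8. By $(**)$ for $2\alpha$, the index of $L$ divides 2. By (R2) and the choice of $A$, the curve $L$ is ramified. ∎

## 7. Proof of Theorem C

### Necessity

First, $-K_Z$ is nef. This is [CK, Theorem 2.1]; here is a short argument.

Suppose $K_Z\cdot B>0$. Then $B\subset D$ and $B^2<0$. Write $\Delta=(1-1/e)B+\Theta$. Adjunction gives $B^2=e(2p_a(B)-2+\Theta\cdot B)$, so $B\cong\mathbb P^1$. The cyclic cover of $B$ has degree $e$, and at each node its ramification index divides the index of the other branch. Riemann–Hurwitz gives
$$-2\le e(-2+\Theta\cdot B)=B^2.$$
Hence $K_Z\cdot B\le0$, a contradiction.

**Irrational centres.** As in [CK], $K_Z^2\ge0$ forces $Z$ to be geometrically ruled over an elliptic curve $C$, with $K_Z^2=0$. Each component of $D$ is orthogonal to $K_Z$, hence numerically proportional to it. So the components are disjoint smooth genus one curves, étale over $C$.

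Let $G$ be the monodromy group of $D\to C$, and let $E\to C$ be the corresponding Galois cover. Over $E$, the curve $D$ splits into three or four disjoint sections. The pulled-back pair is therefore $E\times(\mathbb P^1,\Xi)$, with $\Xi$ as in (1).

Every morphism $E\to PGL_2$ is constant, so $G$ acts diagonally. It acts faithfully on the points of $\Xi$. This is case 5.

**Rational centres.** Since $-K_Z$ is nef, $Z$ has no curve of self-intersection below $-2$. So $Z$ is $\mathbb F_0$ or $\mathbb F_2$, or has a birational morphism $\pi$ to $\mathbb P^2$. By Lemmas 1 and 2,
$$|K_Z+D^{(q)}|\ne\emptyset\quad\text{whenever }D^{(q)}\ne0.\tag{4}$$

Let $n$ be the least common multiple of the indices. We claim that $n\in\{2,3,4,6\}$.

If $Z\ne\mathbb P^2$, choose a ruling with fibre $F$. By (4), each nonzero $D^{(q)}$ has a horizontal component, so the claim follows from (1). Moreover, the indices on $F$ are $(2,4,4)$ if $n=4$, and $(2,3,6)$ if $n=6$.

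On $\mathbb P^2$, use the list in Theorem A. The case $I=\{n\}$ requires $(n-1)\mid3$. The case $I=\{2,8\}$ requires a positive solution of $4d_2+7d_8=24$, and there is none. This proves the claim.

If $n=2$, then $D\sim-2K_Z$ and every node has invariants $\frac12$. By (R1), $D$ is even. This is case 1.

If $n=3$, then $2D\sim-3K_Z$, so $K_Z$ is divisible by 2. Thus $Z$ has no $(-1)$-curve and is not $\mathbb P^2$. This is case 2.

*Let $n=4$ and $Z=\mathbb F_0$ or $\mathbb F_2$.* Write $D_2\sim h+j_2F$ and $D_4\sim2h+j_4F$. Then $2j_2+3j_4=0$. Also $j_4\ge0$ by (4), and $j_2\ge-2$ because $h\cdot D_2\ge0$. So $j_2=j_4=0$.

If $D_2$ were reducible, it would contain a fibre. That fibre would carry exactly three nodes, each with invariant $\frac12$, contrary to (R1). This is case 3.

*Let $n=6$ and $Z=\mathbb F_0$ or $\mathbb F_2$.* Write $D_e\sim h+j_eF$ for $e=2,3,6$. Then $3j_2+4j_3+5j_6=0$. Terminality gives $0=D_2\cdot D_3=2+j_2+j_3$. Hence $j_2=5j_6-8$ and $j_3=6-5j_6$.

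By (4), $j_2+j_6\ge0$ and $j_3+j_6\ge0$. These give $\frac43\le j_6\le\frac32$, which is impossible.

*Finally, suppose $\pi:Z\to\mathbb P^2$ exists.* Put $d_e=\deg\pi_*D_e$. Factor $\pi$ into point blow-ups, all of which are crepant. At each centre, the boundary must have multiplicity $2-1/e'$ for some divisor $e'$ of $n$.

If $n=6$, then
$$3d_2+4d_3+5d_6=18,\qquad d_2+d_6\ge3,\qquad d_3+d_6\ge3.$$
The only solution is $(d_2,d_3,d_6)=(1,0,3)$. On the line of index 2, the multiplicities have the form $\frac12+\frac56j$, and none of these is allowed at a centre. So $\pi$ is an isomorphism near that line. The line then carries exactly three nodes, each with invariant $\frac12$, contrary to (R1).

If $n=4$, then $2d_2+3d_4=12$ and $d_4\ge3$. So $\pi_*\Delta$ is $\frac34$ times a reduced quartic. The allowed multiplicities are $1,\frac32,\frac74$, so every centre in $\mathbb P^2$ is a double point of the quartic.

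The exceptional curve over such a point has coefficient $\frac12$. The multiplicities along it have the form $\frac12+\frac34j$, and none is allowed. So there are no infinitely near centres. As $D$ is nodal, so is the quartic.

The nodes of $D_4$ have invariants $\pm\frac14$, and all other nodes have invariants $\frac12$. By (R1) and (P), $D_4$ is even. By Lemma 2 it is connected, and it has positive arithmetic genus. So at most two nodes were blown up. This is case 4.

### Sufficiency

In every case $K_Z+\Delta\equiv0$. In the rational cases we specify invariants and apply (R1) and (R2).

**Case 1.** Put $\frac12$ at both branches of every node. Evenness gives the condition in (R1). A component with no nodes has positive genus, and receives an unramified character of order 2.

**Case 2.** The curve $D$ is connected. If it is smooth, it has genus 4 and we take an unramified character of order 3. Otherwise we need a nowhere-zero $\mathbb Z/3$-flow on its dual graph.

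Loops can carry any value, and such a flow survives identification of vertices. Since intersection numbers are bilinear, it suffices to treat decompositions of $3h$ that refine all those given by the components of $D$.

On $\mathbb F_0$, take the six fibre classes. The graph is $K_{3,3}$. Orient all edges from one side to the other, with value 1.

On $\mathbb F_2$, an irreducible curve other than the negative section $C_0$ has class $ah+jF$ with $a,j\ge0$. So two decompositions suffice.

- For $h+h+h$, circulate around each double edge.
- For $C_0+F+F+h+h$, send one unit from the first fibre to the second through each of the other three vertices. Then circulate around the double edge between the two copies of $h$.

**Cases 3 and 4.** The curve $D_4$ is connected and even. In case 3 it is a connected nodal anticanonical curve. In case 4 each connected component contains an essential curve, so Lemma 2 gives connectedness. The components of $D_2$ are smooth and disjoint, and each meets $D_4$ in two or four points.

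Choose an Eulerian orientation of the dual graph of $D_4$. Put $\frac14$ at outgoing branches and $-\frac14$ at incoming branches. Put $\frac12$ at both branches of every node on $D_2$.

The sum on each component of $D_4$ is now $0$ or $\frac12$, and the value $\frac12$ occurs an even number of times. Pair off those components, and add $\frac12$ along a path in $D_4$ joining each pair. All sums now vanish, and the nodes of $D_4$ still have invariants of order 4.

If $D_4$ is smooth, it has positive genus. We then adjust its character by an unramified one so that it has order exactly 4.

**Case 5.** Let $\phi_i:B_i\to C=E/G$ be the components of $D$. Identify unramified characters with torsion points of Jacobians. Corestriction then becomes the isogeny induced by $\phi_i$.

By Faddeev's sequence, characters $\psi_i$ with $\sum\phi_i(\psi_i)=0$ are the horizontal residues of a Brauer class. If the $\psi_i$ are unramified, then (R2) and (R1) show that this class is unramified along all fibres. So it suffices to find such $\psi_i$ of the prescribed orders.

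- Suppose all indices equal $p\in\{2,3\}$. If $p\mid\deg\phi_i$, take $\psi_i\in\ker\phi_i$ of order $p$. The remaining $\phi_i$ are isomorphisms on $p$-torsion. Their number is not 1, because $p$ divides $\sum\deg\phi_i$. In $(\mathbb Z/p)^2$, zero is a sum of $j$ nonzero elements for every $j\ge2$.
- For three sections with indices $(2,4,4)$, take $(2\psi,\psi,\psi)$ with $\psi$ of order 4.
- For a section of index 2 and a bisection $\phi$ of index 4, take $\psi$ on the bisection with $2\psi$ generating $\ker\phi$. Put $\phi(\psi)$ on the section.
- For $(2,3,6)$, take $(3\psi,2\psi,\psi)$ with $\psi$ of order 6. ∎
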